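\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HN}{\mathsf{HN}}
\newcommand{\SSh}{\mathsf{SparseShift}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\problembox}[2]{\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|p{14.5cm}|}\hline #1\\ \hline #2\\ \hline\end{tabular}\end{center}}

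\title{On the Threshold for Hardness of Sparsifying Polynomials\\ Under Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shift of a polynomial $f\in R[x_1,\ldots,x_n]$ is a polynomial $f(X+\va)$ with $\va\in R^n$. Deciding whether some shift saves even one monomial is as hard as solving polynomial equations over $R$ (the problem $\HN_R$). This was shown by Chillara, Grichener and Shpilka (STACS 2023) for integral domains that are not fields, and by Bl\"aser, Dutta and Jindal (2025) for infinite fields.

We ask how large a saving can be promised before the problem becomes easy. Given $f$ with $N$ monomials, let $\SSh^\gamma_R$ be the task of telling whether some shift leaves at most $N^\gamma$ monomials, or no shift leaves fewer than $N$. We prove two hardness results.
\begin{enumerate}
\item Over every integral domain, $\SSh_R^\gamma$ is $\HN_R$-hard for $\gamma>\log_43$ (for $\gamma>\log_54$ in characteristic $2$). So over $\Z$ no algorithm approximates the least sparsity of a shift within a factor $N^{1/5}$. The previous bound was $N^{o(1)}$.
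\item Over every nonzero commutative ring, $\SSh^\gamma_R$ is $\NP$-hard for $\gamma>1/2$.
\end{enumerate}
We also show that $1/2$ is the threshold. For $\gamma<1/2$ the problem is solvable in quasi-polynomial time over $\Z,\Q,\R$ and $\C$, and in polynomial time over $\F_2$. The algorithm in characteristic zero rests on a new inequality: the coordinatewise majority of any family of $s$-sparse shifts is an $s^2$-sparse shift.
\end{abstract}

\section{Introduction}

Suppose that a polynomial $f(X)$ over a ring $R$ becomes \emph{much} sparser after some shift $X\mapsto X+\va$. Does this promise make it easier to find a shift that removes at least one monomial?

We first fix the representation. Polynomials are given in the sparse representation, as lists of terms with exponents in binary. We write $\spa(f)$ for the number of monomials of $f$, and put
\[
\spa_\va(f)=\spa(f(X+\va)),\qquad \opt_R(f)=\min_{\va\in R^n}\spa_\va(f).
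\]
Throughout, $N=\spa(f)\ge2$ is the sparsity of the input and $L$ is its bit length.

The search for sparse shifts goes back to Grigoriev and Karpinski~\cite{GK93}. Lakshman and Saunders~\cite{LS96} treated univariate polynomials, and Grigoriev and Lakshman~\cite{GL00} gave exponential time algorithms for multivariate ones. The last two papers also give conditions under which a sparse shift is unique and rational. Chillara, Grichener and Shpilka~\cite{CGS23} began the study of hardness, and considered the following problems.

\problembox{Sparsification via shifts ($\SSh_R$ and $\alpha$-gap-$\SSh_R$):}{Given $f\in R[X]$, decide whether $\opt_R(f)<\spa(f)$. In the gap version we are also given $t$, and must distinguish $\opt_R(f)\le t$ from $\opt_R(f)\ge\alpha t$.}

\problembox{Hilbert's Nullstellensatz ($\HN_R$):}{Given a system $S$ of polynomial equations over $R$, decide whether it has a solution in $R$.}

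Their main theorem is that $\SSh_R$ is $\HN_R$-hard if $R$ is an integral domain and not a field. Bl\"aser, Dutta and Jindal~\cite{BDJ25} proved the same for infinite fields. For the gap version, \cite{CGS23} obtained undecidability over $\Z$ with gap $L^{o(1)}$, and $\NP$-hardness with any constant gap over $\F_p,\Q,\R$ and $\Z_q$. Baraskar, Dewan, Saha and Sinha~\cite{BDSS24} proved $\NP$-hardness with gap $N^{1/3-\varepsilon}$ for sparsification by invertible affine maps, and adapted their reductions to shifts.

We work with a promise problem that is a special case of both $\SSh_R$ and $N^{1-\gamma}$-gap-$\SSh_R$. Here $0<\gamma<1$ is a constant.

\problembox{Sparsification with a promised saving ($\SSh^\gamma_R$):}{Given $f\in R[X]$ with $N$ monomials, output YES if $\opt_R(f)\le N^\gamma$, and NO if $\opt_R(f)=N$.}

Our first result covers all integral domains with one reduction, and replaces the saving of one monomial by a polynomial factor. Let $\theta_R=\log_43\approx0.792$ if $R$ has characteristic different from $2$, and $\theta_R=\log_54\approx0.861$ otherwise.

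\begin{theorem}\label{thm:HN}
For every integral domain $R$ and every $\gamma>\theta_R$, the problem $\SSh^\gamma_R$ is $\HN_R$-hard under polynomial time many-one reductions.
\end{theorem}

Over an abstract ring the reduction is meant in the Blum--Shub--Smale model. For integer coefficients it runs on a Turing machine, and for any fixed $\varepsilon>0$ its output can be made to have length $L\le N^{1+\varepsilon}$. Since $1-\log_43>1/5$ and $\HN_\Z$ is undecidable~\cite{Mat70}, we get the following.

\begin{corollary}\label{cor:Z}
$L^{1/5}$-gap-$\SSh_\Z$ is undecidable, and $L^{1/5}$-gap-$\SSh_\R$ is hard for the existential theory of the reals.
\end{corollary}

The recently announced undecidability of $\HN_\Q$~\cite{Ope26} would extend the first statement to $\Q$. Our second result shows that $\NP$-hardness survives a much stronger promise.

\begin{theorem}\label{thm:NP}
For every nonzero commutative ring $R$ and every $\gamma>1/2$, the problem $\SSh_R^\gamma$ is $\NP$-hard. In particular, $N^{1/2-\varepsilon}$-gap-$\SSh_R$ is $\NP$-hard for every $\varepsilon>0$.
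\end{theorem}

One might expect hardness for every $\gamma>0$, especially over $\Z$. Our third result shows that the picture changes at $1/2$.

\begin{theorem}\label{thm:alg}
\leavevmode
\begin{enumerate}
\item For every finite field $\F_q$, a deterministic polynomial time algorithm finds $\vb\in\F_q^n$ with $\spa_\vb(f)\le\opt_{\F_q}(f)^q$.
\item Let $R$ be $\Z,\Q,\R$ or $\C$, and let $\varepsilon>0$. Given $f$ with coefficients in $R\cap\Q$, a deterministic algorithm running in time $L^{(\log N)^{O(1)}}$ finds $\vb\in(R\cap\Q)^n$ with $\spa_\vb(f)\le N^{\varepsilon}\opt_R(f)^2$.
\end{enumerate}
\end{theorem}

Both algorithms also compute $\spa_\vb(f)$. The better of the shifts $\vb$ and $\mathbf 0$ leaves at most $\sqrt{N\spa_\vb(f)}$ monomials. This locates the threshold.

\begin{corollary}\label{cor:threshold}
Over $\Z,\Q,\R$ and $\C$, one can approximate $\opt_R(f)$ within a factor $N^{1/2+\varepsilon}$, and solve $\SSh_R^\gamma$ for any $\gamma<1/2$, in quasi-polynomial time. Over $\F_2$ polynomial time suffices. Hence for these rings the constant $1/2$ in Theorem~\ref{thm:NP} is optimal, unless $\NP$ has quasi-polynomial time algorithms (for $\F_2$, unless $\mathsf P=\NP$).
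\end{corollary}

The algorithm in characteristic zero rounds a convex relaxation by taking majorities. The rounding is justified by the next inequality, which we deduce from the quantum Brascamp--Lieb inequality of~\cite{BSW23,DT24}.

\begin{theorem}[Majority inequality]\label{thm:maj}
Let $f\in\C[X]$ be nonzero, and let $\va\in\C^n$ be a random vector with finitely many values. Let $\vb\in\C^n$ satisfy $\Pr[a_i=c]\le1/2$ for all $i$ and all $c\ne b_i$. Then
\[
\log\spa_\vb(f)\le2\,\E\log\spa_\va(f).
\]
\end{theorem}

So $b_i$ is the majority value of $a_i$ if there is one, and is arbitrary otherwise. The factor $2$ is attained by $f=x$, $b=1$ and $a$ uniform in $\{0,1\}$. The closest earlier result is the structural sparsity bound of Bl\"aser, Dutta, Dutta and Jindal~\cite{BDDJ26}, which concerns two shifts and reappears in Corollary~\ref{cor:two}.

Table~\ref{tab} collects the results and shows what we leave open. We do not know whether $\SSh_\Z^\gamma$ is decidable for $1/2\le\gamma\le\log_43$, whether quasi-polynomial time can be improved to polynomial time, or where the threshold lies over $\F_q$ for $q>2$. Also, unlike~\cite{CGS23,BDJ25}, we make no claim about the dense representation, because our hard instances have unbounded degree. A polynomial gap forces this, since $N\le2^{\deg f}\opt_R(f)$.

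\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
Ring $R$ & Algorithm for & $\NP$-hard for & $\HN_R$-hard for\\ \hline
$\Z,\Q,\R,\C$ & $\gamma<1/2$ (quasi-polynomial) & $\gamma>1/2$ & $\gamma>\log_43$\\ \hline
$\F_2$ & $\gamma<1/2$ (polynomial) & $\gamma>1/2$ & $\gamma>1/2$\\ \hline
$\F_q$ & $\gamma<1/q$ (polynomial) & $\gamma>1/2$ & $\gamma>1/2$\\ \hline
\end{tabular}
\caption{Our results on $\SSh_R^\gamma$. The last column uses $\HN_{\F_q}\in\NP$.}\label{tab}
\end{table}

\section{Preliminaries}

Bold letters denote vectors, and $a_x$ is the coordinate of $\va$ that shifts the variable $x$. Logarithms are to base $2$, and $H$ denotes entropy. For an integral domain, let $p$ be its characteristic if this is positive, and let $p=2$ otherwise. We use four elementary facts over integral domains.
\begin{enumerate}
\item[(F1)] Sparsity is multiplicative on polynomials in disjoint sets of variables.
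\item[(F2)] A monomial of $f$ that divides no other monomial of $f$ occurs in every shift of $f$.
\item[(F3)] If $B$ is a power of $p$ and $c\ne0$, then $(x+c)^{B-1}$ has $B$ monomials (by Lucas' theorem in positive characteristic).
\item[(F4)] Let $P=\sum_jw_jG_j(X)$, where the $w_j$ are new variables. A shift that moves $X$ by $\va$ leaves at least $\sum_j\spa_\va(G_j)$ monomials in $P$, with equality if the $w_j$ are not moved.
\end{enumerate}
We call $P$ the \emph{marked sum} of the \emph{gadgets} $G_j$. This way of combining gadgets is from~\cite{CGS23}.

By concavity of the logarithm, positive numbers $t_j$ and a random index $j$ satisfy
\begin{equation}\label{eq:gibbs}
H(j)+\E\log t_j\le\log\sum\nolimits_jt_j,
\end{equation}
with equality if $\Pr[j]$ is proportional to $t_j$. The next lemma is modelled on the usual entropy proof of Shearer's lemma.

\begin{lemma}\label{lem:chain}
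Over any field, let $X=Y\sqcup Z$ with $Y=\{x_1,\ldots,x_k\}$, and write $f=\sum_\ve Y^\ve f_\ve(Z)$. Let $\ve$ be a random exponent vector with $f_\ve\neq0$. Then for every $\va$,
\[
\log\spa_\va(f)\ \ge\sum_{i\le k:\ a_i=0}H(e_i\mid e_{<i})+\E\log\spa_\va(f_\ve).
\]
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. Otherwise write $f=\sum_jx_1^jg_j$, where the $g_j$ do not involve $x_1$. If $a_1=0$, then $\spa_\va(f)=\sum_j\spa_\va(g_j)$, and~\eqref{eq:gibbs} gives $\log\spa_\va(f)\ge H(e_1)+\E\log\spa_\va(g_{e_1})$. For any $a_1$ we have $\spa_\va(f)\ge\max_j\spa_\va(g_j)$, since a nonzero polynomial in $x_1$ stays nonzero under a shift. This gives the same bound without $H(e_1)$. Now apply induction to each $g_j$, with $\ve$ conditioned on $e_1=j$.
\end{proof}

\section{Reduction from $\HN_R$ to $\SSh^\gamma_R$}

In this section $R$ is an integral domain and $\theta=\theta_R$. We first turn each equation into a sparsity condition on a polynomial of constant size. We then take products of disjoint copies. In~\cite{CGS23} such a product is applied to the whole instance. We apply it to each equation separately, and force the copies to receive the same shift.

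\subsection{Reduction to sparsity conditions of constant size}

Let $r=3$ if the characteristic is not $2$, and $r=4$ otherwise. Then $t\le(t+1)^\theta$ for $t=1,\ldots,r$.

\begin{lemma}\label{lem:normal}
From a system $S$, given in sparse representation or by circuits, we can compute in polynomial time polynomials $g_1,\ldots,g_m\in R[X]$, a variable $u\in X$ and integers $1\le r_j\le r$ such that
\begin{enumerate}
\item $\spa(g_j)\le r_j$, and no monomial of $g_j$ divides another;
\item $S$ is solvable if and only if some $\va$ with $a_u=1$ has $\spa_\va(g_j)\le r_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute the polynomials of $S$ by circuits of fan-in two. Introduce a variable for each gate, replace each constant $c$ by $cu$, and require the outputs to vanish. This gives a system that is solvable exactly when $S$ is. It consists of $u=1$, homogeneous linear equations, and equations $z=xy$. By introducing copies we may assume that $x,y,z$ are distinct. If the characteristic is not $2$, then $z=xy$ is equivalent to $2z=(x+y)^2-x^2-y^2$. In that case we add variables so that every nonlinear equation has the form $y=x^2$.

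Suppose that the characteristic is not $2$. The shift of $y-x^2$ by $\va$ is
\[
y-x^2-2a_xx+(a_y-a_x^2).
\]
It has at most three monomials if and only if $a_y=a_x^2$ or $a_x=0$. To remove the second possibility, add variables and linear equations $x'=x+u$ and $y'=y+2x+u$. List both $y-x^2$ and $y'-x'^2$ among the $g_j$, with $r_j=3$. If $a_u=1$ and the linear equations hold, these two polynomials have the same value at $\va$, while $a_x$ and $a_{x'}$ are not both zero. So the two sparsity conditions together are equivalent to $a_y=a_x^2$.

In characteristic $2$, the shift of $z-xy$ has at most four monomials if and only if $a_z=a_xa_y$ or $a_xa_y=0$. For each pair $(\sigma,\tau)\in\{0,1\}^2$ add new variables $x'=x+\sigma u$, $y'=y+\tau u$ and $z'=z+\tau x+\sigma y+\sigma\tau u$, and list $z'-x'y'$ with $r_j=4$. If $a_u=1$ and the linear equations hold, all four polynomials take the value $a_z-a_xa_y$, and one of the pairs has $a_{x'}a_{y'}\ne0$. So the four conditions together are equivalent to $a_z=a_xa_y$.

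Finally, use auxiliary variables to split the homogeneous linear equations into equations with at most three terms. List each resulting linear form, with $r_j$ equal to its number of terms. Its shift has $r_j$ monomials if the equation holds at $\va$, and $r_j+1$ otherwise.
\end{proof}

\subsection{Construction of the instance $P_S$}

We keep the copies consistent with a high power of a linear form, a device also used in~\cite{BDSS24}.

\begin{lemma}\label{lem:eq}
For every $M\geq 2$ there is $D=O(M^{2/3})$ such that $\spa((x-y+c)^D)\ge M$ for all $c\ne0$. In characteristic zero, $D=O(\sqrt M)$.
\end{lemma}
\begin{proof}
In characteristic zero the sparsity is $\binom{D+2}2$, and we take $D=\lceil\sqrt{2M}\rceil$. In characteristic $p$, let $D=p^j-1$. Then
\[
(x-y+c)^D=\prod_{i<j}\bigl(x^{p^i}-y^{p^i}+c^{p^i}\bigr)^{p-1}.
\]
Each factor has $\binom{p+1}2\ge p^{3/2}$ monomials. Products of these monomials are distinct by uniqueness of base-$p$ expansions. Take the least $j$ with $p^{3j/2}\ge M$.
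\end{proof}

Let $M=2^k$ be a parameter, and let $X^{(1)},\ldots,X^{(k)}$ be disjoint copies of $X$. Let $k_j\le k$ be least with $(r_j+1)^{k_j}\ge M$, and note that $r_j^{k_j}\le 4M^\theta$. Define $P_S$ to be the marked sum of the gadgets
\[
G_0=\prod_{i=1}^{k-1}(u^{(i)}-1),\qquad G_j=\prod_{i=1}^{k_j}g_j(X^{(i)}),\qquad E_{x,i}=(x^{(1)}-x^{(i)})^D,
\]
where $1\le j\le m$, $x\in X$ and $2\le i\le k$. Put
\[
T=1+4mM^\theta+k|X|(D+1)=O\bigl((m+k|X|)M^\theta\bigr).
\]
Since $\gamma>\theta$, we can choose $M$, polynomial in the size of $S$, such that $T\le(M/2)^\gamma$. The gadget $G_0$ has $M/2$ monomials and the others have at most $T$ in total. Hence $N=\spa(P_S)$ satisfies $M/2\le N\le M$, and $P_S$ can be written down in polynomial time.

\begin{lemma}\label{lem:PS}
If $S$ is solvable, then $\opt_R(P_S)\le N^\gamma$. Otherwise $\opt_R(P_S)=N$.
\end{lemma}
\begin{proof}
If $S$ is solvable, shift every copy by the vector $\va$ of Lemma~\ref{lem:normal}. Then $G_0$ becomes a monomial, $G_j$ has at most $r_j^{k_j}$ monomials, and $E_{x,i}$ is unchanged. The total is at most $T\le N^\gamma$.

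Now let $S$ be unsolvable, and consider any shift. By (F4) it suffices to count the monomials of the shifted gadgets. If two copies receive different shifts, then some $E_{x,i}$ has at least $M\ge N$ monomials by Lemma~\ref{lem:eq}. So suppose that all copies receive the same shift $\va$. If $a_u=1$, then $\spa_\va(g_j)\ge r_j+1$ for some $j$, and $G_j$ has at least $M$ monomials by (F1). If $a_u\ne1$, then $G_0$ still has $M/2$ monomials, and by (F1) and (F2) no other gadget becomes sparser. In every case at least $N$ monomials remain.
\end{proof}

This proves Theorem~\ref{thm:HN}. For integer coefficients, the binomial coefficients of each $E_{x,i}$ occupy $O(D^2)=O(N)$ bits in total. Every other coefficient, and every exponent vector, occupies $\poly(|S|,k)$ bits. A large enough polynomial $M$ therefore gives $L\le N^{1+\varepsilon}$, and Corollary~\ref{cor:Z} follows.

\section{$\NP$-hardness of $\SSh_R^\gamma$ for $\gamma>1/2$}

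We encode a clause by a product of high powers, in the spirit of the reductions from $3$-SAT in~\cite{BDSS24}. The larger gap comes from starting with the following problem instead.

\begin{theorem}[Austrin, Guruswami and H\aa stad~\cite{AGH17}]\label{thm:AGH}
Fix $g\ge1$. Given a CNF formula with $k=2g+1$ literals per clause, it is $\NP$-hard to distinguish the case that some assignment makes at least $g$ literals of every clause true from the case that the formula is unsatisfiable.
\end{theorem}

We may assume that each clause has $k$ distinct variables. To see this, make $2k-1$ copies of each variable, and replace each clause by all its versions on distinct copies. The first case is preserved. If the new formula is satisfiable, give each variable the value taken by at least $k$ of its copies; this satisfies the old formula.

Let the formula have variables $x_1,\ldots,x_n$ and $m$ clauses. Let $\F$ be the quotient of $R$ by a maximal ideal, and let $p$ be as in the preliminaries, for $\F$. Let $B$ be the least power of $p$ that is at least $pm(n+1)$, and let $A$ be the least power of $p$ that is at least $mB^k$. Represent the literal $x_i$ by the form $x_i-1$, and the literal $\neg x_i$ by the form $x_i$. Let $\lambda_{j,1},\ldots,\lambda_{j,k}$ be the forms of the $j$th clause. With a new variable $u$, let $P$ be the marked sum of the gadgets
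\[
C_j=(u\,\lambda_{j,1}\cdots\lambda_{j,k})^{B-1}\quad(1\le j\le m),\qquad T_i=x_i(u-1)^{A-1}\quad(1\le i\le n).
\]
By (F3), $P$ has the same number $N=nA+\sum_j\spa(C_j)$ of monomials over $R$ and over $\F$. Since $\sum_j\spa(C_j)\le mB^k\le A\le pmB^k$, we have
\[
B^k\le N\le(n+1)A\le B^{k+1}.
\]

\begin{lemma}\label{lem:sat}
In the first case of Theorem~\ref{thm:AGH}, $\opt_R(P)\le B^{g+3}$. In the second, $\opt_R(P)=N$.
\end{lemma}
\begin{proof}
In the first case, shift $u$ by $1$ and shift $X$ by the good $0/1$ assignment. The form of a true literal becomes a variable, and each clause has at most $g+1$ false literals. So at most $mB^{g+2}+2n\le B^{g+3}$ monomials remain.

In the second case we may work over $\F$, because passing to a quotient creates no monomials. Consider a shift $\va$. Declare $x_i$ true if and only if $a_i=1$. Some clause $j$ is then false, so none of its forms vanishes at $\va$. If $a_u=1$, then $\spa_\va(C_j)=B^{k+1}\ge N$ by (F1) and (F3).

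If $a_u\ne1$, then $\spa_\va(T_i)$ is $A$ when $a_i=0$, and $2A$ otherwise. If some $a_i$ is nonzero, the $T_i$ alone contribute at least $(n+1)A\ge N$ monomials. If all $a_i$ are zero, no gadget becomes sparser.
\end{proof}

Choosing $g$ with $(g+3)/(2g+1)\le\gamma$ proves Theorem~\ref{thm:NP}.

\begin{remark}
The gap can also be measured in the bit length. Omit $u$ and the $T_i$, and let $B$ be a large enough polynomial in $m+n$. The two cases then give $\opt_R\le B^{g+2}$ and $\opt_R\ge B^{2g+1}$, while $L\le B^{2g+3}$. So $L^{1/2-\varepsilon}$-gap-$\SSh_R$ is $\NP$-hard as well.
\end{remark}

\section{The majority inequality over $\C$}

We shall attach to $f$ a commutative algebra whose dimension is at least $\spa_\vb(f)$, and to each shift $\va$ a subalgebra whose dimension is at most $\spa_\va(f)$. We first show how to compare such dimensions.

\subsection{A dimension inequality for graded algebras}

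Let $V$ be a finite-dimensional complex inner product space with orthonormal basis $z_1,z_2,\ldots$. The Fock inner product on the symmetric algebra $\Sym V$ makes the vectors $\prod_i z_i^{e_i}/\sqrt{e_i!}$ orthonormal. It does not depend on the basis. For a subspace $V'\subseteq V$, multiplication is an isometry $\Sym V'\otimes\Sym V'^\perp\to\Sym V$. For a density operator $\rho$, let $H(\rho)=-\operatorname{tr}\rho\log\rho$.

\begin{theorem}[De Palma and Trevisan~\cite{DT24}]\label{thm:qbl}
Let $V_j\subseteq V$ be finitely many subspaces, with orthogonal projections $\Pi_j$, and let $q_j\ge0$ satisfy $\sum_jq_j\Pi_j=\Id$. Let $\rho$ be a density operator supported on elements of $\Sym V$ of bounded degree, and let $\rho_j$ be its partial trace over $\Sym V_j^\perp$. Then $H(\rho)\le\sum_jq_jH(\rho_j)$.
\end{theorem}

This is Theorem~1 of~\cite{DT24} with trivial conditioning system. In the notation there, an orthonormal basis of $V_j$ gives a real matrix $B_j$ that preserves the commutation relations and has orthonormal rows, and $\sum_jq_jB_j^TB_j=\Id$. That theorem proves the inequality with the classical Brascamp--Lieb constant added on the right, and for such matrices this constant is zero~\cite{Bar98}. For subspaces defined over $\R$ the result is due to Berta, Sutter and Walter~\cite[Proposition~III.4]{BSW23}.

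\begin{lemma}\label{lem:dim}
Let $V_j$ and $q_j$ be as above, and let $I\subsetneq\Sym V$ be a homogeneous ideal of finite codimension. Let $A=\Sym V/I$, and let $A_j$ be the image of $\Sym V_j$ in $A$. Then $\log\dim A\le\sum_jq_j\log\dim A_j$.
\end{lemma}
\begin{proof}
The space $I^\perp$ has dimension $\dim A$ and consists of elements of bounded degree. Let $\rho$ be the projection onto $I^\perp$, divided by $\dim A$. Then $H(\rho)=\log\dim A$. If $P\in I\cap\Sym V_j$, then $P\otimes Q=PQ$ lies in $I$ for every $Q\in\Sym V_j^\perp$, and hence $\rho_jP=0$. So $\rho_j$ has rank at most $\dim A_j$, which gives $H(\rho_j)\le\log\dim A_j$. Apply Theorem~\ref{thm:qbl}.
\end{proof}

To meet the condition on the projections we use a well-known normalization~\cite{Bar98,For02}. We include the short proof.

\begin{lemma}\label{lem:forster}
Consider a random line through the origin in $\C^2$ with finitely many values, each of probability less than $1/2$. For some inner product, the expected orthogonal projection onto the line is $\Id/2$.
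\end{lemma}
\begin{proof}
Let $v$ be a unit vector on the line, and let $\mu<1/2$ be the largest probability. There is $\kappa\in(0,1]$ such that, for every unit vector $z$, all but at most one of the lines have $|\langle v,z\rangle|\ge\kappa$. So if $g\in\mathrm{SL}_2(\C)$ has singular values $t\ge1/t$, then $\E\log|gv|\ge(1-2\mu)\log t+\log\kappa$. Hence $\E\log|gv|$ attains its minimum at some $g$. Put $v'=gv/|gv|$. Differentiating at the minimum gives $\E\langle Tv',v'\rangle=0$ for all traceless Hermitian $T$, that is, $\E\,v'v'^*=\Id/2$. Use the inner product $\langle g\,\cdot,g\,\cdot\rangle$.
\end{proof}

\subsection{From shifts to subalgebras}

As in~\cite{BDDJ26}, we use the Euler operators $(x_i-a_i)\partial_i$ to separate shifted monomials.

\begin{lemma}\label{lem:nomaj}
Theorem~\ref{thm:maj} holds if $\Pr[a_i=c]\le1/2$ for all $i$ and all $c$.
\end{lemma}
\begin{proof}
We may assume that these probabilities are strictly below $1/2$. Indeed, we can mix in, with probability $\delta$, a point whose coordinates are all new values, and then let $\delta\to0$.

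Let $V$ be the span of the $2n$ operators $\partial_i$ and $x_i\partial_i$. It is closed under commutators. Let $U_k$ be the span of all polynomials $D_1\cdots D_jf$ with $j\le k$ and $D_1,\ldots,D_j\in V$, and put $U_{-1}=0$. These operators do not raise the degree, so $U=\bigcup_kU_k$ has finite dimension. Each $D\in V$ induces maps $U_k/U_{k-1}\to U_{k+1}/U_k$. The induced maps commute, because $[D,D']U_k\subseteq U_{k+1}$. Thus $\bigoplus_kU_k/U_{k-1}$ is a graded $\Sym V$-module generated by $f$. It is therefore isomorphic to $A=\Sym V/I$ for a homogeneous ideal $I$, and $\dim A=\dim U$.

For a point $\va$, let $V_\va\subseteq V$ be the span of the $n$ operators $(x_i-a_i)\partial_i$. Define $U_k^\va\subseteq U_k$ and $U^\va\subseteq U$ as above, with $V_\va$ in place of $V$. The polynomials $(X-\va)^\ve$ are joint eigenvectors of these operators, with distinct eigenvalue vectors $\ve$. By interpolation, $U^\va$ is spanned by those $(X-\va)^\ve$ that occur in the expansion of $f$. So $\dim U^\va=\spa_\va(f)$. Applied to the point $\vb$, this gives $\spa_\vb(f)\le\dim A$.

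Let $A_\va$ be the image of $\Sym V_\va$ in $A$. Its part of degree $k$ is the image of $U_k^\va$ in $U_k/U_{k-1}$, which is a quotient of $U_k^\va/U_{k-1}^\va$. Summing over $k$ gives $\dim A_\va\le\spa_\va(f)$.

For each $i$, apply Lemma~\ref{lem:forster} to the line spanned by $(x_i-a_i)\partial_i$ in the plane spanned by $\partial_i$ and $x_i\partial_i$. Declare the $n$ planes orthogonal. The projections $\Pi_\va$ onto $V_\va$ then satisfy $2\,\E\,\Pi_\va=\Id$. By Lemma~\ref{lem:dim}, $\log\dim A\le2\,\E\log\dim A_\va$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
After a translation, $\vb=\mathbf 0$. Let $Y$ be the set of variables with $\Pr[a_i=0]\ge1/2$, and let $Z$ be the rest. Write $f=\sum_\ve Y^\ve f_\ve(Z)$. Choose $\ve$ independently of $\va$, with probability proportional to $\spa(f_\ve)$. Lemma~\ref{lem:nomaj} applies to each nonzero $f_\ve$. Averaging Lemma~\ref{lem:chain} over $\va$ therefore gives
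\[
\E\log\spa_\va(f)\ge\tfrac12H(\ve)+\tfrac12\E\log\spa(f_\ve)=\tfrac12\log\spa(f).\qedhere
\]
\end{proof}

The first part of the next corollary was proved in~\cite{BDDJ26}. The second says that rational shifts are at most quadratically worse than complex ones.

\begin{corollary}\label{cor:two}
\leavevmode
\begin{enumerate}
\item For every $\va\in\C^n$ and every monomial $X^\ve$ of $f$, we have $\prod_{i:\,a_i\ne0}(e_i+1)\le\spa(f)\spa_\va(f)$.
\item If $f\in\Q[X]$, then $\opt_\Q(f)\le\opt_\C(f)^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, use the uniform distribution on $\{\mathbf 0,\va\}$. Take $\vb$ generic on the support of $\va$ and zero elsewhere. Then $f(X+\vb)$ contains every monomial obtained from $X^\ve$ by lowering exponents on this support, since its coefficient is a nonzero polynomial in $\vb$.

For the second part, the optimal complex shifts form an algebraic set defined over $\Q$, so one of them has algebraic coordinates. Use the uniform distribution on its Galois conjugates. Let $\vb$ keep its rational coordinates and be zero elsewhere.
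\end{proof}

\section{Algorithms for $R=\F_q,\Z,\Q,\R$ or $\C$}

In this section we prove Theorem~\ref{thm:alg}. We fix an optimal shift $\va\in R^n$ and put $s=\spa_\va(f)\le N$. The algorithms know neither $\va$ nor $s$. In both of them, a poor guess yields an inequality that moves the next guess towards $\va$. This resembles the algorithms for formulas in which half of the literals of each clause can be made true (see~\cite{AGH17}).

\subsection{Finite fields}

\begin{lemma}\label{lem:list}
Given $f\in\F_q[X]$, $\vb$ and $m$, we can list $\min\{m,\spa_\vb(f)\}$ monomials of $f(X+\vb)$ in time $\poly(L,m)$.
\end{lemma}
\begin{proof}
Write the exponents in base $p$, and treat $x_i^{p^j}$ as a separate variable, shifted by $b_i^{p^j}$. So we may assume that all individual degrees are below $p$. Shift the variables one at a time. After $j$ steps, view the result as a polynomial in the first $j$ variables, and keep only $m$ of its nonzero coefficients (all of them if there are fewer). Each coefficient is a polynomial in the other variables with at most $N$ terms. Each gives at least one nonzero coefficient in the next step. After the last step we have the required list.
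\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(1)]
The algorithm stores the best shift found so far and its sparsity $m$, starting with $\mathbf 0$ and $N$. It works in phases. A phase begins by setting a \emph{load} $W_{i,c}=0$ for each variable $x_i$ and each $c\in\F_q$. In each round of the phase, let $b_i$ be a value $c$ minimizing $W_{i,c}$, and run Lemma~\ref{lem:list} on $\vb$. If $\spa_\vb(f)<m$, store $\vb$ and begin a new phase. Otherwise let $\ve$ be uniform on the $m$ listed exponent vectors, and add $h_i=H(e_i\mid e_{<i})$ to $W_{i,b_i}$ for each $i$.

We have $\sum_ih_i=\log m$. Lemma~\ref{lem:chain}, applied to $f(X+\vb)$ with $Y=X$ and the shift $\va-\vb$, gives $\sum_{i:\,a_i=b_i}h_i\le\log s$. For fixed $i$, any two loads differ by at most $\log m$. So after $T$ rounds of a phase,
\[
T\log s\ \ge\ \sum_iW_{i,a_i}\ \ge\ \frac Tq\log m-n\log m.
\]
If $m>s^q$, then $\log(m/s^q)\ge1/m$, and so $T\le qnm\log m$. The algorithm stops as soon as a phase lasts longer than this, and then $m\le s^q$. There are at most $N$ phases. Loads can be compared exactly, since each $2^{mh_i}$ is a rational number of polynomial length.
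\end{proof}

\subsection{Splitting into pieces with few variables}

From now on $R$ is $\Z,\Q,\R$ or $\C$. We fix $0<\varepsilon<1$ and aim for the bound $N^{4\varepsilon}s^2$, which suffices. Put $d=N^2$ and $\omega=\lceil4\log N\rceil+2\le7\log N$. Call a variable \emph{heavy} if its degree in $f$ is at least $d$. By Corollary~\ref{cor:two}(1), $a_i=0$ for every heavy variable, and each monomial of $f$ contains at most $2\log N$ variables with $a_i\ne0$.

The splitting rule in the next proof is borrowed from the container method of Kleitman and Winston~\cite{KW82}.

\begin{lemma}\label{lem:split}
There is a constant $K=K(\varepsilon)$ with the following property. Let $g\neq0$ have at most $N$ monomials, each containing at most $\omega$ variables. Then we can write $g=\sum_\ell h_\ell$ in polynomial time, with $h_\ell\ne0$, so that
\begin{enumerate}
\item for some sets $F_\ell\subseteq J_\ell$ with $|J_\ell|\le K\omega$, the polynomial $h_\ell$ is the sum of those terms of $g$ that contain all variables of $F_\ell$ and no variable outside $J_\ell$;
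\item $\sum_\ell\spa_\va(h_\ell)\le N^\varepsilon\spa_\va(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a binary tree with $g$ at the root. Suppose that a node holds $m$ terms, and that some variable $x_i$ occurs in at least one and at most $m/K$ of them. Then send the terms containing $x_i$ to the right child and the others to the left child. If there is no such variable, the node is a leaf. No variable is queried twice on a path.

Let $h_\ell$ be the polynomial at the leaf $\ell$, let $J_\ell$ be its set of variables, and let $F_\ell$ be the set of variables at which the path to $\ell$ turns right. Each variable of $J_\ell$ occurs in more than a $1/K$ fraction of the terms of $h_\ell$, so $|J_\ell|\le K\omega$. The variables at which the path turns left lie outside $J_\ell$. This proves the first claim. Also, $F_\ell$ determines $\ell$, and $|F_\ell|\le r:=\log N/\log K$.

Let $Z_i$ be the operator that substitutes $0$ for $x_i$. We get $h_\ell$ from $g$ by applying $Z_i$ for each left turn and $1-Z_i$ for each right turn. Expand $g$ in the basis $(X-\va)^\ve$. Each basis element that occurs involves at most $\omega$ variables. The operator of the leaf $\ell$ kills this element unless $F_\ell$ is a subset of its variables. In that case it produces a combination of at most $2^{|F_\ell|}$ basis elements. Hence, for any $z\in(0,1)$,
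\[
\frac{\sum_\ell\spa_\va(h_\ell)}{\spa_\va(g)}\le\sum_{j\le r}2^j\binom\omega j\le z^{-r}(1+2z)^\omega\le N^{\log(1/z)/\log K+7\log(1+2z)}.
\]
Choose $z$ small and then $K$ large.
\end{proof}

Put $k=K\omega$. A \emph{piece} of $f$ is a nonzero polynomial obtained as follows. Choose a set $J$ of at most $k$ variables, none of them heavy, a subset $F\subseteq J$, and a monomial of $f$. Keep the terms of $f$ that contain all variables of $F$ and have the same exponents as this monomial outside $J$. Then set the variables outside $J$ to $1$. There are at most $N(2n+1)^k$ pieces.

We analyse pieces with standard algorithms~\cite{Chi86,Gri86}. For polynomials over $\Q$ of degree at most $\Delta$ in $k$ variables, these decide solvability over $\C$ and find the $\Q$-irreducible components of the zero set, with their generic points and equations. The time is polynomial in the input length and in $\Delta^{k^{O(1)}}$.

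\begin{lemma}\label{lem:patterns}
For a piece $h$ in the variables $J$, we can compute in time $L^{k^{O(1)}}$ a list of \emph{patterns} $(\tau,t)$, with $\tau\in(\Q\cup\{*\})^J$ and $t\ge1$, such that the following hold.
\begin{enumerate}
\item Some pattern has $t\le\spa_\va(h)$ and $\tau_i\in\{a_i,*\}$ for all $i\in J$.
\item For each pattern there is a random point $\vp\in\C^J$, with finitely many values, such that $\spa_\vp(h)\le t$. If $\tau_i\ne*$, then $p_i=\tau_i$. If $\tau_i=*$, then $p_i\notin\Q$, and $p_i$ takes no value with probability above $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of $h(X+\vp)$ are at most $d^k$ polynomials in $\vp$, of degree at most $kd$. Each point $\vp$ determines the set of coefficients that vanish at it. At most $(kd^{k+1}+1)^k$ sets arise in this way~\cite{Hei83}. We list them by adding one coefficient at a time and testing solvability, with one extra variable to express non-vanishing.

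For each listed set, let $t$ be the number of coefficients outside it, and decompose its common zero set into $\Q$-irreducible components. For each component $W$ output $(\tau,t)$, where $\tau_i=c$ if the $i$th coordinate is a constant $c\in\Q$ on $W$, and $\tau_i=*$ otherwise. The first claim holds because the restriction of $\va$ to $J$ lies on a component of its own set.

For the second claim, $W$ is a union of Galois conjugate irreducible complex varieties. None of these is a countable union of proper subvarieties. So on each we can choose two points at which every nonconstant coordinate takes two different values outside $\Q$. Pick a conjugate, and then one of its two points, uniformly at random. A nonconstant coordinate has the required property. So does a coordinate that is an irrational constant on each conjugate, because it is uniformly distributed over a Galois orbit.
\end{proof}

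\subsection{A convex relaxation}

Let $\Lambda\subseteq R\cap\Q$ consist of $0$ and all elements of $R$ that occur in patterns of pieces. Let $\mathcal P$ be the polytope of nonnegative vectors $\xi=(\xi_{i,c})_{i\le n,\,c\in\Lambda}$ with $\sum_c\xi_{i,c}\le1$ for all $i$, and $\xi_{i,0}=1$ for heavy variables. We put $\xi_{i,c}=0$ for $c\notin\Lambda$. The optimal shift gives a point $\xi^\va\in\mathcal P$, whose coordinate $(i,c)$ is $1$ if $a_i=c$ and $0$ otherwise.

We round $\xi\in\mathcal P$ to a shift $\vb(\xi)$. Set $b_i=c$ if $\xi_{i,c}>1/2$, and $b_i=0$ if there is no such $c$. For a piece $h$ in the variables $J$, define
\[
\Psi_h(\xi)=\min\Bigl\{\E\log t+\log d\cdot\sum_{i\in J}\sum_{c\in\Q}\max\{0,\Pr[\tau_i=c]-\xi_{i,c}\}\Bigr\},
\]
where the minimum is over all distributions on the patterns $(\tau,t)$ of $h$. The function $\Psi_h$ is convex. Linear programming computes it, together with a subgradient whose entries have absolute value at most $\log d$.

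\begin{lemma}\label{lem:psi}
We have $\Psi_h(\xi^\va)\le\log\spa_\va(h)$, and $\Psi_h(\xi)\ge\frac12\log\spa_{\vb(\xi)}(h)$ for every $\xi\in\mathcal P$.
\end{lemma}
\begin{proof}
For the first inequality use the pattern of Lemma~\ref{lem:patterns}(1). For the second, draw a pattern from an optimal distribution, and then draw $\vp$ as in Lemma~\ref{lem:patterns}(2). Whenever $\tau_i=c\in\Q$, with probability $\max\{0,1-\xi_{i,c}/\Pr[\tau_i=c]\}$ replace $p_i$ by a uniform element of $\{\sqrt2,-\sqrt2\}$.

The expected number of replacements is the double sum in the definition of $\Psi_h$. Each replacement multiplies the sparsity by at most $d$, since $h$ has individual degrees below $d$. So the new point satisfies $\E\log\spa_\vp(h)\le\Psi_h(\xi)$. Its $i$th coordinate takes each value outside $\Q$ with probability at most $1/2$. It takes each rational value $c\ne b_i(\xi)$ with probability at most $\xi_{i,c}\le1/2$. Now apply Theorem~\ref{thm:maj}.
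\end{proof}

\begin{lemma}\label{lem:round}
Given $\xi\in\mathcal P$, we can construct in time $L^{k^{O(1)}}$ a convex function $\Phi$, and a subgradient of $\Phi$ at $\xi$ with entries of absolute value at most $\log d$, such that one of the following holds.
\begin{enumerate}
\item $\Phi(\xi)\ge\Phi(\xi^\va)+\varepsilon$.
\item The construction also computes $\spa_{\vb(\xi)}(f)$, and this is at most $N^{4\varepsilon}s^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the set of variables with $\xi_{i,0}\le1/2$, and let $Y$ be the rest. Suppose first that some monomial of $f$ contains a set $T$ of $\omega$ variables of $Z$. Take $\Phi(\zeta)=\sum_{i\in T}(1-\zeta_{i,0})$. Then $\Phi(\xi)\ge\omega/2\ge2\log N+1$, while $\Phi(\xi^\va)\le2\log N$.

Otherwise write $f=\sum_\ve Y^\ve f_\ve(Z)$, and split each nonzero $f_\ve$ as $\sum_\ell h_{\ve,\ell}$ by Lemma~\ref{lem:split}. Every $h_{\ve,\ell}$ is a piece, since $Z$ contains no heavy variable. The shift $\vb=\vb(\xi)$ is zero on $Y$. So each monomial of $f$ expands into at most $d^\omega$ terms, and we can compute $\spa_\vb(f)$. Put $t_{\ve,\ell}=\spa_\vb(h_{\ve,\ell})$, and note that $\sum t_{\ve,\ell}\ge\spa_\vb(f)$. Choose $(\ve,\ell)$ with probability proportional to $t_{\ve,\ell}$, and define
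\[
\Phi(\zeta)=\sum_{i\in Y}\zeta_{i,0}\,H(e_i\mid e_{<i})+H(\ell\mid\ve)+\E\,\Psi_{h_{\ve,\ell}}(\zeta).
\]
The bound on the subgradient holds because $H(\ve)\le\log N$ and the last term involves only $Z$. We have $\xi_{i,0}>1/2$ on $Y$. So Lemma~\ref{lem:psi} and the equality case of~\eqref{eq:gibbs} give
\[
\Phi(\xi)\ge\tfrac12\bigl(H(\ve,\ell)+\E\log t_{\ve,\ell}\bigr)\ge\tfrac12\log\spa_\vb(f).
\]
On the other hand, Lemma~\ref{lem:psi}, inequality~\eqref{eq:gibbs}, Lemma~\ref{lem:split} and Lemma~\ref{lem:chain} give, in this order,
\begin{align*}
\Phi(\xi^\va)&\le\sum_{i\in Y:\ a_i=0}H(e_i\mid e_{<i})+\E\log\sum_\ell\spa_\va(h_{\ve,\ell})\\
&\le\sum_{i\in Y:\ a_i=0}H(e_i\mid e_{<i})+\E\log\spa_\va(f_\ve)+\varepsilon\log N\ \le\ \log s+\varepsilon\log N.
\end{align*}
If $\spa_\vb(f)>N^{4\varepsilon}s^2$, it follows that $\Phi(\xi)-\Phi(\xi^\va)>\varepsilon\log N\ge\varepsilon$.
\end{proof}

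\begin{proof}[Proof of Theorem~\ref{thm:alg}(2)]
Compute all pieces and their patterns, and put $G=n|\Lambda|\log^2d$. Start at any $\xi\in\mathcal P$. In each round, obtain a subgradient $v$ from Lemma~\ref{lem:round}, and replace $\xi$ by the point of $\mathcal P$ nearest to $\xi-\varepsilon v/G$.

In the first case of the lemma, convexity gives $\langle v,\xi-\xi^\va\rangle\ge\varepsilon$. Since $\|v\|^2\le G$, the quantity $\|\xi-\xi^\va\|^2$ then drops by at least $\varepsilon^2/G$. Initially it is at most $2n$. So the second case occurs within $2nG/\varepsilon^2+1$ rounds. It suffices to compute the logarithms, and the iterates within $\mathcal P$, to a precision inverse polynomial in $nG/\varepsilon$; the drop is then still at least $\varepsilon^2/(2G)$.

We therefore run $\lceil4nG/\varepsilon^2\rceil+1$ rounds and output the best shift whose sparsity was computed. It lies in $\Lambda^n\subseteq(R\cap\Q)^n$ and leaves at most $N^{4\varepsilon}s^2$ monomials. Since $|\Lambda|\le L^{k^{O(1)}}$ and $k=O(\log N)$, the total time is $L^{(\log N)^{O(1)}}$.
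\end{proof}

\begin{thebibliography}{BDDJ26}\small
\bibitem[AGH17]{AGH17} P.~Austrin, V.~Guruswami and J.~H\aa stad. $(2+\varepsilon)$-Sat is NP-hard. \emph{SIAM J. Comput.} 46(5), 2017.
\bibitem[Bar98]{Bar98} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.
\bibitem[BDDJ26]{BDDJ26} M.~Bl\"aser, P.~Dutta, S.~Dutta and G.~Jindal. Deterministic shift equivalence testing for sparse polynomials. arXiv:2610.27168, 2026.
\bibitem[BDJ25]{BDJ25} M.~Bl\"aser, S.~Dutta and G.~Jindal. Problems from optimization and computational algebra equivalent to Hilbert's Nullstellensatz. arXiv:2510.19704, 2025.
\bibitem[BDSS24]{BDSS24} O.~Baraskar, A.~Dewan, C.~Saha and P.~Sinha. NP-hardness of testing equivalence to sparse polynomials and to constant-support polynomials. \emph{ICALP} 2024. Full version arXiv:2410.12251.
\bibitem[BSW23]{BSW23} M.~Berta, D.~Sutter and M.~Walter. Quantum Brascamp--Lieb dualities. \emph{Comm. Math. Phys.}, 2023. arXiv:1909.02383.
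\bibitem[CGS23]{CGS23} S.~Chillara, C.~Grichener and A.~Shpilka. On hardness of testing equivalence to sparse polynomials under shifts. \emph{STACS} 2023.
\bibitem[Chi86]{Chi86} A.~L. Chistov. Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time. \emph{J. Soviet Math.} 34(4), 1986.
\bibitem[DT24]{DT24} G.~De Palma and D.~Trevisan. The generalized strong subadditivity of the von Neumann entropy for bosonic quantum systems. \emph{J. Math. Phys.}, 2024. arXiv:2105.05627.
\bibitem[For02]{For02} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.} 65(4), 2002.
\bibitem[GK93]{GK93} D.~Grigoriev and M.~Karpinski. A zero-test and an interpolation algorithm for the shifted sparse polynomials. \emph{AAECC} 1993.
\bibitem[GL00]{GL00} D.~Grigoriev and Y.~N. Lakshman. Algorithms for computing sparse shifts for multivariate polynomials. \emph{Appl. Algebra Engrg. Comm. Comput.} 11, 2000.
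\bibitem[Gri86]{Gri86} D.~Grigoriev. Factorization of polynomials over a finite field and the solution of systems of algebraic equations. \emph{J. Soviet Math.} 34(4), 1986.
\bibitem[Hei83]{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24, 1983.
\bibitem[KW82]{KW82} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem[LS96]{LS96} Y.~N. Lakshman and B.~D. Saunders. Sparse shifts for univariate polynomials. \emph{Appl. Algebra Engrg. Comm. Comput.} 7, 1996.
\bibitem[Mat70]{Mat70} Yu.~V. Matiyasevich. Enumerable sets are Diophantine. \emph{Dokl. Akad. Nauk SSSR} 191, 1970.
\bibitem[Ope26]{Ope26} OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, September 2026.
\end{thebibliography}

\end{document}
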